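\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bU}{\mathbb U}
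\newcommand{\bV}{\mathbb V}
\newcommand{\bW}{\mathbb W}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Mrel}{M^{\mathrm{rel}}_\sigma}

\title{Faithful monodromy of Hodge generic abelian schemes\\ over a complete curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Over one fixed smooth projective curve, and for every large $g$, we construct a polarized abelian scheme of relative dimension $g$ whose monodromy representation is injective with Zariski dense image in $\Sp_{2g}$, and whose Mordell--Weil rank is at least $g/2$. All its sections have trivial relative monodromy. Hence the relative monodromy conjecture for abelian logarithms fails even when the geometric generic fibre has endomorphism ring $\bZ$. It also follows that thin Zariski dense subgroups of $\Sp_{2g}(\bZ)$ occur as monodromy groups of complete families of abelian varieties. The main tool is a criterion, uniform in $g$, which deduces the Anosov property of the monodromy from the Kodaira--Spencer map at a single point.
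\end{abstract}

\section{Introduction}

\paragraph{Notation and background.}
Let $S$ be a smooth connected complex variety and let $\cA\to S$ be a polarized abelian scheme of relative dimension $g$. Analytic continuation of the periods gives a representation $\rho$ of $\pi_1(S)$ on the period lattice $\Lambda\cong\bZ^{2g}$ of one fibre. Its image $\Mon(\cA)$ preserves the polarization. It is called \emph{thin} if it has infinite index in the group of integral points of its Zariski closure. A section $\sigma\colon S\to\cA$ has a multivalued logarithm $\log_\sigma$. Along a loop in $\ker\rho$ this logarithm changes by a period, and the periods obtained in this way form the \emph{relative monodromy group} $\Mrel\subseteq\Lambda$. This is the monodromy of the Betti map of $\sigma$ on the smallest cover of $S$ where the periods are single valued.

If one passes to Zariski closures before taking the kernel, the corresponding group was determined by Andr\'e \cite{An92}: under natural hypotheses it is as large as possible. This is the functional transcendence input of many results on torsion values of sections. Corvaja and Zannier \cite{CZ} observed that it does not determine the discrete group, and they proved that $\Mrel\cong\bZ^2$ for non-torsion sections of non-isotrivial elliptic schemes. The following generalization was proposed for $g'=g$ by Tropeano \cite{Tr}, in a study of products of elliptic schemes, and in general by Dolce and Tropeano \cite{DT}.

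\begin{conj}\label{conj}
If $\cA\to S$ has no fixed part, then $\Mrel$ has rank $2g'$, where $g'$ is the relative dimension of the smallest subgroup scheme through which $\sigma$ factors.
\end{conj}

There are two general results in its favour. Andr\'e \cite{An26} proved the case $g'=g$ when $\Mon(\cA)$ is not thin, and left the thin case as a question. Dolce and Tropeano \cite{DT} proved that $\Mrel\cong\bZ^{2g}$ when the family has maximal variation in moduli, the monodromy is irreducible and $\sigma$ is \emph{ramified}. Roughly, this means that $\sigma$ does not come from an unramified cover of the normalized image of $S$ in the moduli space.

The central case is the Hodge generic one, where $\Mon(\cA)$ is Zariski dense in $\Sp_{2g}$. Here the two results leave very little room, since a counterexample needs both an unramified non-torsion section and a thin Zariski dense monodromy group. The classical thin monodromy groups of abelian schemes, such as those of Nori \cite{No} and of Deligne and Mostow \cite{DM}, have Zariski closures which are not absolutely simple. The thin subgroups of $\Sp_4(\bZ)$ found by Brav and Thomas \cite{BT} come from variations of weight three. Katz \cite{Ka14} reports that he and Sarnak looked without success for thin Zariski dense monodromy in one-parameter families of curves.

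\paragraph{Main results of this paper.}
We show that Conjecture \ref{conj} fails in the Hodge generic case, and that it does so over a complete base. We give the disc $\bD$ the metric $|dz|/(1-|z|^2)$, of curvature $-4$. Compact curves of genus at least two carry the induced metric, and the Siegel space $\bH_g$ carries the Kobayashi distance with the same normalization.

\begin{thm}\label{main}
Let $S$ be the smooth projective model of the curve $u^6+v^{12}=1$, and let $\varepsilon>0$. For every sufficiently large $g$ there is a polarized abelian scheme $\cA\to S$ of relative dimension $g$ such that:
\begin{itemize}
\item[$(i)$] the monodromy representation $\rho$ of $\pi_1(S)$ is injective;
\item[$(ii)$] $\Mon(\cA)$ is Zariski dense in $\Sp_{2g}$;
\item[$(iii)$] the group of sections $\cA(S)$ has rank at least $g/2$;
\item[$(iv)$] the period map $\tau\colon\bD\to\bH_g$ satisfies
\[
(1-\varepsilon)\dist(z,z')\le\dist(\tau(z),\tau(z'))\le\dist(z,z').
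\]
\end{itemize}
\end{thm}

\begin{cor}\label{cor}
For every sufficiently large $g$ there is a principally polarized abelian scheme of relative dimension $g$ over a smooth projective curve with the following properties. It has no fixed part, its modular map is finite, its geometric generic fibre has endomorphism ring $\bZ$, and it has non-torsion sections. Nevertheless $\Mrel=0$ for every section $\sigma$.
\end{cor}

For the non-torsion sections the conjecture predicts rank $2g$. Thus neither the arithmeticity hypothesis of \cite{An26} nor the ramification hypothesis of \cite{DT} can be removed, even if all the other hypotheses are taken in their strongest form.

Injectivity comes from a general criterion. Let $\theta_1(s)\ge\dots\ge\theta_g(s)$ be the singular values of the Kodaira--Spencer form at $s$, measured with the Hodge metric and the hyperbolic metric (Section \ref{sec:KS}). They lie in $[0,1]$. Write $s_1\ge s_2\ge\cdots$ for the singular values of a matrix. A representation $\rho$ of a surface group is \emph{$k$-Anosov} if $s_k(\rho(\gamma))/s_{k+1}(\rho(\gamma))$ grows at least exponentially with the word length of $\gamma$; see \cite{KLP,BPS} for the equivalence with the usual definition.

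\begin{thm}\label{crit}
Let $S$ be a compact curve of genus at least two and of diameter $D$. Consider a polarized real variation of Hodge structure of weight one and rank $2g$ on $S$. Let $1\le k<g$ and $0<\delta\le1/100$. Suppose that at one point $s_0\in S$ we have $\theta_{k+1}(s_0)<1$ and
\[
1-\theta_k(s_0)\le\delta^2e^{-20D}\bigl(1-\theta_{k+1}(s_0)\bigr)^4 .
\]
Then the monodromy representation is injective and $k$-Anosov, and the period map satisfies the inequalities of Theorem \ref{main}$(iv)$ with $\varepsilon=7\delta$.
\end{thm}

The representations of Theorem \ref{main} are $2$-Anosov. The idea of deducing the Anosov property from Hodge theory is due to Filip \cite{Fi}, who works in weight three and assumes that one component of the Higgs field is an isomorphism. See also \cite{YZ}, and \cite{Da} for a related criterion on nearly geodesic immersions. What matters here is that the hypothesis of Theorem \ref{crit} is an inequality at one point, with constants independent of $g$.

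\paragraph{Application I: thin monodromy over a complete base.}
For every large $g$ we obtain a complete family of principally polarized abelian varieties whose monodromy group is a thin Zariski dense surface subgroup of $\Sp_{2g}(\bZ)$ (Theorem \ref{thin}). This solves the problem of Katz and Sarnak for abelian varieties in place of curves, with no degenerate fibres.

\paragraph{Application II: logarithms as functions of the periods.}
In our families the logarithm of each section is a single valued holomorphic function of the period matrix (Theorem \ref{log}). For a non-torsion section its coordinates are still algebraically independent over the periods, by Andr\'e's theorem. So this independence cannot in general be detected by loops which fix the periods.

\paragraph{Further developments.}
The method needs $g$ to be very large, and we do not compute a bound. It says nothing about simple abelian schemes of small dimension. Our abelian varieties are generalized Prym varieties with one modulus. We do not treat Jacobians or families with several moduli.

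\paragraph{Strategy of the proofs.}
We use Katz's middle convolution, which turns a finite orthogonal local system $\bU$ on $\bC\setminus\{0,1\}$ into a variation $\bV(\bU)$ of weight one. For a certain character $\chi$ of order $12$, the convolution is a classical hypergeometric variation which uniformizes $S$. Its monodromy is faithful, but this character is not defined over $\bQ$, and adding its conjugates destroys irreducibility.

We therefore look for an absolutely irreducible rational $\bU$ which contains $\chi$ only approximately, and only once. Such a local system comes from a slightly modified expander graph. At the points of $S$ above $0$, an exact identity expresses the defect $1-\theta_j^2$ through a Dirichlet energy of sections of $\bU\otimes\chi^{-1}$. The spectral gap of the graph then gives a gap between $\theta_2$ and $\theta_3$, and Theorem \ref{crit} applies. Zariski density follows from irreducibility and the local monodromy. The sections are differences of explicit points.

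\section{Generalities on variations of weight one}

\subsection{The Kodaira--Spencer form}\label{sec:KS}

By a \emph{variation} we mean a polarized real variation of Hodge structure of weight one. It consists of a real local system $\bV$ of rank $2g$, a flat symplectic form $Q$, and a holomorphic Lagrangian subbundle $F\subset\bV\otimes\mathcal O$ on which $\|\omega\|^2=iQ(\omega,\bar\omega)$ is positive definite. The Hodge norm of the real vector $\omega+\bar\omega$ is $\|\omega\|$. The \emph{Kodaira--Spencer form} in a tangent direction $\xi$ is the symmetric bilinear form $Q(\nabla_\xi\omega,\omega')$ on $F$.

If the base is hyperbolic and $\xi$ is a unit vector at $s$, we denote by $\theta_1(s)\ge\dots\ge\theta_g(s)$ the singular values of this form in an orthonormal basis. They do not depend on $\xi$ and are continuous in $s$.

Fix a unit speed geodesic $z(t)$ in the universal cover $\bD$. Let $V$ be the space of flat sections on $\bD$, and let $\|\cdot\|_t$ be its Hodge norm at $z(t)$. The first-order part of the next lemma is the familiar variational formula for the Hodge norm, as in \cite{Fo}.

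\begin{lem}\label{lem:R}
There are isometries $\Phi(t)\colon(V,\|\cdot\|_t)\to\bR^{2g}$ and symmetric matrices $R(t)$, smooth in $t$, such that $R(t)$ has eigenvalues $1\pm\theta_j(z(t))$ and
\[
\dot\Phi=(1-R)\Phi,\qquad 0\le R\le2,\qquad -4R\le\dot R\le4R .
\]
In particular, for all $j$ and all points $s,s'$,
\begin{equation}\label{harnack}
1-\theta_j(s')\le e^{4\dist(s,s')}\bigl(1-\theta_j(s)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Write $\|v\|_t^2=\langle h(t)v,v\rangle_0$ with $h(t)$ symmetric, and put $L=\frac12h^{-1}\dot h$. This operator is symmetric for $\|\cdot\|_t$ and does not depend on the choice of the origin of time. Solve $\dot\Phi=\Phi L$ with $\Phi(0)$ an isometry. Both $h$ and $\Phi^\top\Phi$ solve $\dot M=L^\top M+ML$, so every $\Phi(t)$ is an isometry. Put $R=1-\Phi L\Phi^{-1}$. Then $\dot\Phi=(1-R)\Phi$ and $\dot R=-\Phi\dot L\Phi^{-1}$.

It is enough to check the remaining properties at $t=0$, with $z(t)=\tanh t$. Let $e_1,\dots,e_g$ be an orthonormal basis of $F_0$. Then
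\[
F_z=\Bigl\{\sum c_je_j+\sum(Z(z)c)_j\,\bar e_j\;:\;c\in\bC^g\Bigr\},
\]
where $Z(z)=Z_1z+Z_2z^2+\cdots$ is a holomorphic symmetric matrix of operator norm less than $1$. The singular values of $Z_1$ are the $\theta_j(0)$.

Identify $V$ with $\bC^g$ by $a\mapsto\sum(a_je_j+\bar a_j\bar e_j)$. The square of the Hodge norm of $a$ at $z$ is $|c|^2-|Zc|^2$, where $a=c+\bar Z\bar c$. Since $c=a-\bar Z\bar a+\bar ZZa+O(|z|^3)$, it equals
\[
|a|^2-2\re(a^\top Za)+2|Za|^2+O(|z|^3).
\]
Let $T_j$ be the real symmetric operator $a\mapsto-\bar Z_j\bar a$. We get $h=1+2tT_1+2t^2(T_2+T_1^2)+O(t^3)$, so that $L(0)=T_1$ and $\dot L(0)=2T_2$. The eigenvalues of $T_1$ are $\pm\theta_j(0)$.

For a unit vector $a$, the function $\varphi(z)=-a^\top Z(z)a/z$ is bounded by $1$ by the Schwarz lemma. We have $\re\varphi(0)=\langle T_1a,a\rangle$ and $\re\varphi'(0)=\langle T_2a,a\rangle$. The first equality gives $0\le R\le2$. The Schwarz--Pick inequality
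\[
|\varphi'(0)|\le1-|\varphi(0)|^2\le2\bigl(1-\re\varphi(0)\bigr)
\]
gives $-4R\le\dot R\le4R$. Integrating, $R(t)\le e^{4|t|}R(0)$, and \eqref{harnack} follows by the min-max principle.
\end{proof}

\subsection{Periods of a middle convolution}\label{sec:MC}

Put $X=\bC\setminus\{0,1\}$. Let $\bU$ be a real local system on $X$ with finite monodromy and a flat Euclidean product, and let $U$ be its fibre over the interval $(0,1)$. We view sections of $\bU\otimes\mathcal O_X$ as multivalued functions with values in $U_\bC$, whose branch on $(0,1)$ is multiplied by $A$, respectively $B$, after a positive turn around $0$, respectively $1$. We write $(\cdot,\cdot)$ for the complex bilinear product on $U_\bC$ and $|\cdot|$ for the Hermitian norm. For a nowhere vanishing function $f$, the symbol $\sqrt f$ also denotes the corresponding local system of rank one.

\begin{defn}
The local system $\bU$ is \emph{admissible} if $A^3=1$ and $B^6=(AB)^6=-1$.
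\end{defn}

Throughout the paper we put
\[
\chi(x)=x^{-1/3}(1-x)^{-7/12},\qquad \chi^*(x)=x^{-2/3}(1-x)^{-5/12}.
\]
The multipliers of $\chi$ at $0$ and $1$ are $\alpha=e^{-2\pi i/3}$ and $\beta=e^{-7\pi i/6}$, and those of $\chi^*$ are $\bar\alpha$ and $\bar\beta$. Note that $\beta^6=\alpha\beta^2=-1$. For an admissible $\bU$ we put
\[
n=\dim U,\qquad E=\ker(A-\alpha)\subset U_\bC,\qquad d=\dim E .
\]

The \emph{middle convolution} $\bV(\bU)$ is the local system on $X$ with fibres
\[
\bV(\bU)_\lambda=H^1\bigl(\bP^1,\,j_*(\bU\otimes\sqrt{x-\lambda})\bigr),
\]
where $j$ is the inclusion of $X\setminus\{\lambda\}$ in $\bP^1$. We use two theorems of Katz \cite[Chapters 2, 3 and 6]{Ka96}; for the complex setting see \cite{DR} and \cite[\S1.6]{Det}.
\begin{itemize}
\item[(K1)] If $\bU_\bC$ is irreducible and ramified at both $0$ and $1$, then $\bV(\bU)_\bC$ is irreducible.
\item[(K2)] At each of the points $0$ and $1$, the local monodromy of $\bV(\bU)$ modulo its fixed vectors is isomorphic to $-1$ times the local monodromy of $\bU$ modulo its fixed vectors.
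\end{itemize}

Let $\bU$ be admissible. The local system $\bU\otimes\sqrt{x-\lambda}$ has no local invariants at $1,\lambda,\infty$, and its invariants at $0$ have dimension $n-2d$. By the Euler characteristic formula, $\bV(\bU)$ has rank
\begin{equation}\label{rank}
2g=n+2d .
\end{equation}
Let $a$ and $b$ be its local monodromies at $0$ and $1$. By (K2), both are diagonalizable, $b^{12}=1$, and
\begin{equation}\label{local}
a\ \text{has eigenvalues } e^{-\pi i/3},\,1,\,e^{\pi i/3}\ \text{with multiplicities } d,\,n,\,d;\qquad \tr b=2d-\tr B .
\end{equation}
The involution $\iota(x)=x/(x-1)$ exchanges $1$ and $\infty$. We have $\iota^*\bV(\bU)\cong\bV(\iota^*\bU\otimes\sqrt{x-1})\otimes\sqrt{\lambda-1}$, and $\iota^*\bU\otimes\sqrt{x-1}$ is admissible. So the local monodromy at $\infty$ also has order dividing $12$.

Take a Galois cover of $\bP^1$ which trivializes $\bU\otimes\sqrt{x-\lambda}$. Then $\bV(\bU)_\lambda$ is the invariant part of the first cohomology of this cover with coefficients in $U$. Hence $\bV(\bU)$ is a variation, polarized by $Q(\omega,\omega')=\frac12\int_{\bP^1}(\omega\wedge\omega')$. A holomorphic form extends over a puncture exactly when it is square integrable, so
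\[
F_\lambda=\Bigl\{\frac{\phi\,dx}{\sqrt{x-\lambda}}\;:\;\phi\in\cH\Bigr\},\qquad
\|\phi\|_\lambda^2=\int_\bC\frac{|\phi(x)|^2}{|x-\lambda|}\,d^2x .
\]
Here $\cH$ is the space of holomorphic sections of $\bU\otimes\mathcal O_X$ for which the integral converges. It does not depend on $\lambda\in X$. We also use the notation $\|\cdot\|_\lambda$ for $\lambda=0$ and for scalar functions, and we put $N_\lambda=\|\chi\|_\lambda$ and $N^*_\lambda=\|\chi^*\|_\lambda$.

Let $S$ be the curve of Theorem \ref{main}. The map $\lambda=u^6\colon S\to\bP^1$ is \'etale over $X$, and its ramification indices over $0,1,\infty$ are $6,12,12$. The pullback of $\bV(\bU)$ has trivial local monodromy, so it extends to a variation on $S$.

\begin{lem}\label{lem:theta}
Let $s\in S$ lie over $\lambda\in X$. Then the $\theta_j(s)$ are the singular values, with respect to $\|\cdot\|_\lambda$, of the bilinear form
\[
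K_\lambda(\phi,\psi)=\lambda(1-\lambda)\,N_\lambda N_\lambda^*\,\bigl(\phi(\lambda),\psi(\lambda)\bigr)\qquad(\phi,\psi\in\cH).
\]
\end{lem}

\begin{proof}
The derivative in $\lambda$ of the class of $\phi\,dx/\sqrt{x-\lambda}$ is represented by the form of the second kind $\frac12\phi\,(x-\lambda)^{-3/2}dx$. Near $x=\lambda$ it has the primitive $-\phi(\lambda)(x-\lambda)^{-1/2}+O(|x-\lambda|^{1/2})$. By the residue formula for the cup product, the Kodaira--Spencer form in the direction $\partial/\partial\lambda$ is $\pm\pi i(\phi(\lambda),\psi(\lambda))$. It remains to prove that the hyperbolic metric of $S$ is
\[
\varrho\,|d\lambda|,\qquad\varrho=\frac{\pi}{|\lambda(1-\lambda)|\,N_\lambda N_\lambda^*}.
\]

Consider the admissible local system of rank two with $U_\bC=\bC e\oplus\bC\bar e$, where $|e|=1$, $Ae=\alpha e$ and $Be=\beta e$. By \eqref{rank}, $\cH$ has the orthogonal basis $\chi e,\ \chi^*\bar e$. Since $\chi\chi^*=1/(x(1-x))$, both singular values in the direction $\partial/\partial\lambda$ are equal to $\varrho$. On the other hand, the complexified variation is the sum of two conjugate flat summands, which contain one basis vector each. So the matrix $Z$ in the proof of Lemma \ref{lem:R} has zero diagonal. If $z(\lambda)$ is its off-diagonal entry, the same singular values equal $|z'|/(1-|z|^2)$. Hence $\varrho|d\lambda|$ has curvature $-4$.

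Rescaling the integrals shows that the pair $(N_\lambda^2,N_\lambda^{*2})$ has order of magnitude
\[
(1,\,|\lambda|^{-1/3}),\qquad(|1-\lambda|^{-1/6},\,1),\qquad(|\lambda|^{-5/6},\,|\lambda|^{-1})
\]
near $0,1,\infty$ respectively. So $\varrho$ has order of magnitude $|\lambda|^{-1+1/6}$, $|1-\lambda|^{-1+1/12}$ and $|\lambda|^{-1-1/12}$. In local coordinates on $S$, the density of the metric is therefore bounded above and below by positive constants. By elliptic regularity for the curvature equation it extends smoothly, and so it is the hyperbolic metric of $S$.
\end{proof}

\section{Monodromy groups}

\subsection{A criterion for faithfulness}

\begin{proof}[Proof of Theorem \ref{crit}]
Put $\kappa=e^{-4D}(1-\theta_{k+1}(s_0))\in(0,1]$ and $\epsilon=\delta^2\kappa^4$. By \eqref{harnack} we have $1-\theta_k\le\epsilon$ and $1-\theta_{k+1}\ge\kappa$ on the whole of $S$.

Take a geodesic segment of length $T$ in $\bD$, and let $\Phi,R$ be as in Lemma \ref{lem:R}. The matrix $R(t)$ has $k$ eigenvalues in $[0,\epsilon]$ and all the others in $[\kappa,2]$. Let $\Pi(t)$ be the spectral projection for the first group. It is smooth in $t$, and $\dot\Pi=Y+Y^\top$ with $Y=(1-\Pi)\dot\Pi\Pi$. Differentiating $R\Pi=\Pi R$ gives
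\[
RY-YR=-(1-\Pi)\dot R\,\Pi .
\]
The left side has norm at least $(\kappa-\epsilon)\|Y\|$. The inequalities $-4R\le\dot R\le4R$ imply
\[
|\langle\dot Rp,q\rangle|\le4\langle Rp,p\rangle^{1/2}\langle Rq,q\rangle^{1/2}
\]
for all vectors $p,q$, so the right side has norm at most $4\sqrt{2\epsilon}$. Therefore
\[
\|Y\|\le\frac{4\sqrt{2\epsilon}}{\kappa-\epsilon}\le\eta:=6\delta\kappa .
\]

For $0\ne v\in V$ put $w(t)=e^{-t}\Phi(t)v$, so that $\dot w=-Rw$. The functions $x=|\Pi w|$ and $y=|(1-\Pi)w|$ satisfy
\[
\frac{d}{dt}x^2\ge-2\epsilon x^2-2\eta xy,\qquad \frac{d}{dt}y^2\le-2\kappa y^2+2\eta xy .
\]
Since $\kappa-\epsilon-2\eta\ge\kappa/2$, the function $x^2-y^2$ has positive derivative at each of its zeros.

If $y(0)=0$, it follows that $x>y$ on $[0,T]$, and hence $|w(T)|\ge e^{-(\epsilon+\eta)T}|w(0)|$. This holds on a subspace of dimension $k$. If $x(T)=0$, then $x<y$ on $[0,T]$, and hence $|w(T)|\le e^{-(\kappa-\eta)T}|w(0)|$. This holds on a subspace of codimension $k$. So the singular values of the identity map $(V,\|\cdot\|_0)\to(V,\|\cdot\|_T)$ satisfy
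\[
e^{T}\ge s_1\ge s_k\ge e^{(1-7\delta)T},\qquad s_k/s_{k+1}\ge e^{\kappa T/2},
\]
where the first inequality comes from $R\ge0$.

For $\gamma\in\pi_1(S)$ and a base point $o\in\bD$, apply this to the segment from $o$ to $\gamma^{-1}o$. We obtain the singular values of $\rho(\gamma)$ for the Hodge norm at $o$. The length $T$ is comparable to the word length of $\gamma$, and it is positive if $\gamma\ne1$. So $\rho$ is injective and $k$-Anosov.

Finally, in the bounded model of $\bH_g$ used in Lemma \ref{lem:R}, the Kobayashi distance from $0$ to $Z$ is $\operatorname{artanh}\|Z\|$. Taking $Z$ diagonal, one sees that this is $\log s_1$. This proves the assertion on the period map.
\end{proof}

\subsection{A criterion for Zariski density}

\begin{prop}\label{prop:dense}
Let $\bU$ be admissible, with $\bU_\bC$ irreducible and $\tr B=0$. Suppose that $\bV(\bU)$ is the variation of an abelian scheme over $X$, that its monodromy group $\Gamma$ is infinite, and that
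\[
n>3d,\qquad 2d>\sqrt{2g},\qquad 2g>64 .
\]
Then $\Gamma$ is Zariski dense in $\Sp_{2g}$.
\end{prop}

\begin{proof}
Let $V$ be a fibre of $\bV(\bU)_\bC$. The group $\Gamma=\langle a,b\rangle$ acts irreducibly on $V$ by (K1), and $\tr b=2d\ne0$ by \eqref{local}. The Lie algebra $\fg$ of its Zariski closure is non-zero, and it is semisimple by \cite[4.2.9]{De71}.

\smallskip
\emph{Step 1: the normal closure $\Gamma_a$ of $a$ acts irreducibly.} By Clifford's theorem, $b$ permutes the isotypic components of $\Gamma_a$ transitively. As $\tr b\ne0$, there is only one component. The commutant of $\Gamma_a$ is then a matrix algebra $M_e(\bC)$, on which $b$ acts by an inner automorphism. The fixed algebra of this automorphism has dimension at least $e$, and it is the commutant of $\Gamma$. So $e=1$.

\smallskip
\emph{Step 2: $\fg$ is simple and acts irreducibly.} By \eqref{local} we can write $a=\exp(\pi iH/3)$, where $H$ is diagonalizable with eigenvalues $-1,0,1$ of multiplicities $d,n,d$. The eigenvalues of $\ad H$ lie in $\{-2,\dots,2\}$, and $j\mapsto e^{\pi ij/3}$ is injective on this set. Hence $\ad H$ is a polynomial in $\Ad a$, and it preserves $\fg$. Let $\fg_1,\dots,\fg_r$ be the simple ideals of $\fg$. Derivations of $\fg$ are inner, so
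\[
H=H_0+H_1+\dots+H_r,\qquad [H_0,\fg]=0,\qquad H_i\in\fg_i\quad(i\ge1).
\]
Thus $a$, and with it $\Gamma_a$, acts on $\fg$ by inner automorphisms. By Step 1, $V$ is $\fg$-isotypic. Write $V=V_0\otimes V_1\otimes\dots\otimes V_r$, where $V_0$ is the multiplicity space and $V_i$ is a simple $\fg_i$-module for $i\ge1$. Each $H_i$ acts on $V_i$, and it is diagonalizable because $H$ is. For $i\ge1$ the module $V_i$ is self-dual, so the spectrum of $H_i$ is symmetric about $0$.

Suppose that at least two of the $H_i$ are not scalar. Since $H$ has only three eigenvalues, exactly two are not scalar, and each has two eigenvalues. One of them has index $i\ge1$, so its two multiplicities are equal. This forces $n=2d$, contrary to our assumption.

So exactly one $H_i$ is not scalar. It is not $H_0$, since otherwise the irreducible group $\Gamma_a$ would centralize $\fg$. Taking traces, we may therefore assume that $H=H_1\in\fg_1$. The group $\Gamma_a$ is generated by the conjugates of $a$ under powers of $b$. By Step 1 we conclude that $\dim V_0=1$ and that $b$ permutes the $\fg_i$ cyclically. After renumbering,
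\[
b(v_1\otimes\dots\otimes v_r)=b_rv_r\otimes b_1v_1\otimes\dots\otimes b_{r-1}v_{r-1}
\]
for suitable isomorphisms $b_i$, and $\tr b=\tr(b_r\cdots b_1)$. The eigenvalues of $b_r\cdots b_1$ have modulus one because $b$ has finite order. Hence $2d\le\dim V_1=(2g)^{1/r}$, which gives $r=1$.

\smallskip
\emph{Step 3: $\fg=\mathfrak{sp}(V)$.} By \cite[Theorem 1]{An92}, $\fg$ is an ideal of the derived Mumford--Tate algebra of a very general fibre. By Step 2 and Schur's lemma the two algebras are equal. So $\fg$ is of classical type and $V$ is minuscule \cite[\S1.3]{De79}, \cite[\S4]{Pi}. As $V$ is symplectic, either $\fg=\mathfrak{sp}(V)$, or $V=\bigwedge^k\bC^{2k}$ with $\fg=\mathfrak{sl}_{2k}$, or $V$ is a spin or half-spin representation. We have $2g=n+2d>5d$, so it suffices to show that $d\ge2g/5$ in the last two cases. Recall that $H\in\fg$ and that the roots take integer values on $H$.

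In the case of $\bigwedge^k\bC^{2k}$ we have $k\ge3$. Write $H=\operatorname{diag}(h_1\ge\dots\ge h_{2k})$. The difference between its extreme eigenvalues on $V$ is
\[
\sum_j\min(j,2k-j)(h_j-h_{j+1})=2 .
\]
So all but at most two of the $h_j$ are equal, and the top eigenvalue has multiplicity
\[
d\ge\binom{2k-2}{k-2}=\frac{k-1}{4k-2}\cdot2g\ge\frac{2g}5 .
\]

In the spin cases $\fg$ has rank $l\ge7$. The eigenvalues of $H=(h_1,\dots,h_l)$ are the numbers $\frac12\sum\pm h_j$, possibly with a parity condition on the signs. The $h_j$ lie all in $\bZ$ or all in $\frac12+\bZ$. If none of them vanished, some eigenvalue would be at least $(l-2)/4>1$. So one of them vanishes, they are integers, and $\sum|h_j|=2$. This gives $d\ge2g/4$.
\end{proof}

\section{Proof of the main results}

From now on $S$ is the curve of Theorem \ref{main}, and $s_0\in S$ is a point over $\lambda=0$.

\subsection{The Kodaira--Spencer form at a special fibre}

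Let $\bU$ be admissible with $d\ge2$. Denote by $\mu_1\le\mu_2\le\cdots$ the singular values of
\[
B-\beta\colon E\longrightarrow U_\bC .
\]
They measure how close $\bU$ comes to containing one, two, or more copies of the character of $\chi$. In this subsection $c$ and $C$ denote positive constants which may change from line to line, but which \emph{do not depend on $\bU$} or on its rank.

\begin{prop}\label{prop:gap}
The variation $\bV(\bU)$ satisfies $\theta_2(s_0)\ge1-C\mu_1$ and $\theta_3(s_0)\le1-c\mu_2^2$.
\end{prop}

We need three lemmas. Consider the unitary local system $\bU'=\bU_\bC\otimes\sqrt x$ on $X$.

\begin{lem}\label{lem:dbar}
Let $K\subset X$ be compact. Every smooth $\bU'$-valued $2$-form $\gamma$ supported in $K$ can be written as $d\eta$, where $\eta$ is a smooth $(1,0)$-form on $X$ with $\|\eta\|_{L^2}\le C_K\sup|\gamma|$. The constant depends only on $K$.
\end{lem}

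\begin{proof}
In the universal cover of $X$ choose a compact set $K'$ mapping onto $K$, and let $K''$ be its translate by the sixth power of a loop around $1$. Choose a smooth bounded domain containing both. A smooth section $f$ of $\bU'$ with compact support in $X$ lifts to a vector valued function. Since $B^6=-1$, it takes opposite values at corresponding points of $K'$ and $K''$.

Let $f_0$ be its mean over the domain. The Poincar\'e inequality bounds the $L^2$ norms of both $f-f_0$ and $f+f_0$ on $K'$ by $C_K\|df\|$. The local system is unitary, so $\|df\|^2=2\|\partial f\|^2$ by Stokes' theorem. Hence $\|f\|_{L^2(K)}\le C_K\|\partial f\|$.

The antilinear functional $\partial f\mapsto\int(\gamma,\bar f)$ is therefore well defined, with norm at most $C_K\sup|\gamma|$. By the Riesz theorem there is a $(1,0)$-form $\eta$ with the required bound such that $\int(\eta\wedge\overline{\partial f})=\int(\gamma,\bar f)$ for all $f$. This means that $\bar\partial\eta=d\eta=\gamma$ weakly, and $\eta$ is smooth by ellipticity.
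\end{proof}

Near $0$, an element of $\cH$ is a Laurent series in $x^{1/3}$ of the form
\[
\phi=r_2(\phi)\,x^{-2/3}+r_1(\phi)\,x^{-1/3}+O(1),\qquad r_1(\phi)\in E,\quad r_2(\phi)\in\bar E .
\]
Put $\cH_0=\ker r_2$. The map $\phi\mapsto\phi\,dx/\sqrt x$ identifies $\cH_0$ with the space of square integrable holomorphic $\bU'$-valued forms. We give $\cH_0$ the norm $\|\phi\|_*=\|\phi\|_0/N_0$.

\begin{lem}\label{lem:limit}
The non-zero numbers among the $\theta_j(s_0)$ are the non-zero singular values of $r_1\colon\cH_0\to E$, each repeated twice.
\end{lem}

\begin{proof}
First, $r_2\colon\cH\to\bar E$ is onto. Indeed, for $w\in\bar E$ let $\omega$ be $w\,x^{-2/3}dx/\sqrt x$ multiplied by a cut-off function equal to $1$ near $0$. Solve $d\eta=d\omega$ by Lemma \ref{lem:dbar}. Then $\omega-\eta=\phi\,dx/\sqrt x$ with $\phi\in\cH$ and $r_2(\phi)=w$.

Choose a complement $\cH_1$ of $\cH_0$, and let $\phi\in\cH_0$ and $\psi\in\cH_1$. Near $x=0$ we have
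\[
|\phi|^2=O(|x|^{-2/3}),\qquad|\phi||\psi|=O(|x|^{-1}),\qquad|\psi|^2=|r_2(\psi)|^2|\chi^*|^2+O(|x|^{-1}).
\]
As $\lambda\to0$, the first estimate and H\"older's inequality give $\|\phi\|_\lambda\to\|\phi\|_0$, and likewise $N_\lambda\to N_0$. The terms $O(|x|^{-1})$ contribute $O(\log|1/\lambda|)$ to the integrals, whereas $N_\lambda^*$ has order $|\lambda|^{-1/6}$. So the isomorphisms $J_\lambda(\phi,\psi)=\phi/N_\lambda+\psi/N^*_\lambda$ from $\cH_0\oplus\cH_1$ to $\cH$ satisfy
\[
\|J_\lambda(\phi,\psi)\|_\lambda^2\longrightarrow\|\phi\|_*^2+|r_2(\psi)|^2 .
\]

For any $\phi,\phi'\in\cH$ the function $(\phi,\phi')$ is single valued. Hence it has at most a simple pole at $0$, with residue $(r_1(\phi),r_2(\phi'))+(r_2(\phi),r_1(\phi'))$. Since $\lambda N_\lambda^*\to0$ and $N_\lambda/N_\lambda^*\to0$, the form of Lemma \ref{lem:theta} satisfies
\[
K_\lambda\bigl(J_\lambda(\phi,\psi),J_\lambda(\phi',\psi')\bigr)\longrightarrow\bigl(r_1(\phi),r_2(\psi')\bigr)+\bigl(r_2(\psi),r_1(\phi')\bigr).
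\]
The bilinear product identifies $\bar E$ isometrically with the dual of $E$. The lemma follows by continuity of the $\theta_j$.
\end{proof}

To estimate $r_1$ we use the coordinate $\zeta=2/x-1$, which sends $x=0,1,\infty$ to $\zeta=\infty,1,-1$. In this coordinate $\chi\,dx/\sqrt x$ is a constant multiple of $(1-\zeta^2)^{-7/12}d\zeta$. Let $\nu$ be the probability measure proportional to $|1-\zeta^2|^{-7/6}d^2\zeta$, and put
\[
G(\zeta)=\int\log\Bigl|\frac{\zeta-\xi}{1-\xi}\Bigr|\,d\nu(\xi).
\]
This function is continuous and even, with $G(\pm1)=0$ and $\Delta G=2\pi\nu$.

\begin{lem}\label{lem:green}
We have $G>0$ outside $\pm1$. For $\phi\in\cH_0$ and $f=\phi/\chi$,
\begin{equation}\label{identity}
\|\phi\|_*^2=|r_1(\phi)|^2+\frac2\pi\int G\,\Bigl|\frac{df}{d\zeta}\Bigr|^2d^2\zeta .
\end{equation}
\end{lem}

\begin{proof}
Put
\[
w(\zeta)=\int_0^\zeta(1-t^2)^{-7/12}dt,\qquad w^*(\zeta)=k\int_0^\zeta(1-t^2)^{-5/12}dt,\qquad\Xi=w'\,(\bar w-w^*),
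\]
where $k>0$ is chosen so that $w^*(1)=w(1)$. A turn around $1$ multiplies $w'$ by $e^{5\pi i/6}$, and it multiplies both $\bar w-w(1)$ and $w^*-w(1)$ by $e^{-5\pi i/6}$. The same happens at $-1$. So $\Xi$ is single valued.

It is $O(|\zeta\mp1|^{-1/6})$ at $\pm1$ and $O(|\zeta|^{-1})$ at infinity, and $\partial\Xi/\partial\bar\zeta=|1-\zeta^2|^{-7/6}$ as a distribution on $\bC$. The function $\partial G/\partial\zeta=\frac12\int d\nu(\xi)/(\zeta-\xi)$ also tends to zero at infinity. By Liouville's theorem, $\partial G/\partial\zeta$ is a positive constant times $\Xi$.

On $(0,1)$ the derivative of $w-w^*$ has the sign of the increasing function $(1-\zeta^2)^{-1/6}-k$. As $w-w^*$ vanishes at both ends, it is negative in between. So $G$ decreases on $[0,1]$, and $G>0$ on $(-1,1)$.

Now let $\zeta\notin[-1,1]$ and let $\zeta'$ be the nearest point of $[-1,1]$. The half-plane $\Omega$ of points closer to $\zeta'$ than to $\zeta$ contains $\pm1$. Hence the density $p$ of $\nu$ is larger at $\xi\in\Omega$ than at the mirror image $\xi'$ of $\xi$ in $\partial\Omega$, and
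\[
G(\zeta)-G(\zeta')=\int_\Omega\log\Bigl|\frac{\zeta-\xi}{\zeta'-\xi}\Bigr|\,\bigl(p(\xi)-p(\xi')\bigr)\,d^2\xi>0 .
\]

For the identity, note that $|f|^2$ is single valued, that $\|\phi\|_*^2=\int|f|^2d\nu$ and that $\Delta|f|^2=4|df/d\zeta|^2$. Apply Green's formula to $|f|^2$ and $G$ on a large disc with discs of radius $r$ around $\pm1$ removed.

At $\pm1$ the local monodromy of $f$ has order dividing $6$. So $f$ is a Laurent series in $(\zeta\mp1)^{1/6}$, and square integrability for $\nu$ forces $f=O(r^{-1/3})$. Also $G=O(r^{5/6})$ and $\nabla G=O(r^{-1/6})$. The boundary terms there are thus $O(r^{1/6})$.

At infinity $f$ is a power series in $\zeta^{-1/3}$ with constant term $r_1(\phi)$. Moreover $\nabla G=O(|\zeta|^{-1})$, and the flux of $\nabla G$ tends to $2\pi$. The boundary term there tends to $2\pi|r_1(\phi)|^2$. This proves \eqref{identity}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
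The functions $f=\phi/\chi$ are sections of the unitary local system $\bU^\chi$ with monodromies $\alpha^{-1}A$ and $\beta^{-1}B$. Its three local monodromies have order dividing $6$.

\smallskip
\emph{The upper bound.} Let $\phi\in\cH_0$ and $v=r_1(\phi)$. Near $x=0$ the function $f$ is holomorphic in $x^{1/3}$, with value $v$ at $0$. Fix a path which leaves $0$ along the positive real axis, turns once around $1$ and returns. Continuation along this path changes $v$ into $\beta^{-1}Bv$. Near the path $G$ has a positive lower bound. By the mean value inequality for the derivative of $f$, taken in the coordinate $x^{1/3}$ near $0$, the integral in \eqref{identity} is at least $c|Bv-\beta v|^2$. Thus
\[
\|\phi\|_*^2\ge|v|^2+c\,|Bv-\beta v|^2 .
\]
On a subspace of $\cH_0$ of codimension at most one, the right side is at least $(1+c\mu_2^2)|v|^2$. So the second singular value of $r_1$ is at most $(1+c\mu_2^2)^{-1/2}$. Since $\mu_2\le2$, Lemma \ref{lem:limit} gives the bound for $\theta_3$.

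\smallskip
\emph{The lower bound.} Choose a unit vector $v\in E$ with $|Bv-\beta v|=\mu_1$. A word of length $l$ in the monodromies of $\bU^\chi$ moves $v$ by at most $l\mu_1$. The sets
\[
X_0=X\setminus[1,\infty),\qquad X_1=X\setminus(-\infty,0],\qquad X_\infty=X\setminus[0,1]
\]
are punctured discs around $0,1,\infty$, and each contains the upper half-plane. Averaging $v$ over the three local monodromy groups gives flat sections $v_0=v$, $v_1$, $v_\infty$ of $\bU^\chi$ on these sets. They have norm at most $1$ and differ by at most $C\mu_1$ on the overlaps.

Patch them with a fixed partition of unity on $\bP^1$. We obtain a smooth section $f$ with $|f|\le1$ and $f=v$ near $0$, such that $df$ is supported in a fixed compact subset of $X$ and $|df|\le C\mu_1$. Put $\omega=f\chi\,dx/\sqrt x$ and solve $d\eta=d\omega$ with $\|\eta\|_{L^2}\le C\mu_1$, by Lemma \ref{lem:dbar}. Then $\omega-\eta=\phi\,dx/\sqrt x$ with $\phi\in\cH_0$ and $\|\phi\|_*\le1+C\mu_1$.

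The form $\eta$ is holomorphic on a fixed punctured neighbourhood of $0$, so its coefficient of $x^{-5/6}dx$ is bounded by $C\|\eta\|_{L^2}$. Hence $|r_1(\phi)-v|\le C\mu_1$. The norm of $r_1$ is therefore at least $1-C\mu_1$, and Lemma \ref{lem:limit} gives the bound for $\theta_2$.
\end{proof}

\subsection{Construction of the local system}

By a \emph{dessin} we mean a finite connected bipartite graph whose vertices have degree $1$ or $3$, with a cyclic order of the edges at each vertex. Rotation around the black and the white vertices defines permutations $P_1,P_2$ of the set of edges, with $P_1^3=P_2^3=1$. They generate a transitive group. The cycles of $P_1P_2$ correspond to the faces of this ribbon graph, and a face with $2l$ sides gives a cycle of length $l$.

Let $m$ be the number of edges, and let $W$ be the space of real functions on the edges with sum zero. We attach to the dessin the local system $\bU$ given by
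\[
U=W\oplus W,\qquad A=\begin{pmatrix}P_1&0\\0&P_2\end{pmatrix},\qquad B=\begin{pmatrix}0&-P_1^{-1}\\1&0\end{pmatrix}.
\]
Its monodromy is finite and orthogonal, and $\tr B=0$. We have
\begin{equation}\label{matrices}
B^2=-(P_1^{-1}\oplus P_1^{-1}),\qquad(AB)^2=-(P_2\oplus P_2),\qquad BAB^{-1}=P_1^{-1}P_2P_1\oplus P_1 .
\end{equation}
So $\bU$ is admissible. The integer $d=\dim E$ is the number of trivalent vertices. If $\ell$ is the number of leaves, then $2m=3d+\ell$, and by \eqref{rank}
\begin{equation}\label{count}
n=3d+\ell-2,\qquad2g=5d+\ell-2 .
\end{equation}

\begin{lem}\label{lem:irr}
If $m\ge4$ and $\langle P_1,P_2\rangle$ contains the alternating group, then $\bU_\bC$ is irreducible.
\end{lem}

\begin{proof}
By \eqref{matrices}, the group generated by $A$, $B^2$ and $BAB^{-1}$ preserves both copies of $W_\bC$ and acts irreducibly on each. The two copies are not isomorphic, because $AB^2$ is scalar on the first and not on the second. They are exchanged by $B$.
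\end{proof}

\begin{prop}\label{prop:dessin}
There is an absolute constant $c_0>0$ with the following property. Given $\epsilon>0$, for every sufficiently large $g$ there is a dessin such that:
\begin{itemize}
\item[$(a)$] $5d+\ell-2=2g$, and both $d/g$ and $\ell/g$ tend to $1/3$ as $g\to\infty$;
\item[$(b)$] $\langle P_1,P_2\rangle$ contains the alternating group;
\item[$(c)$] $\mu_1\le\epsilon$ and $\mu_2\ge c_0$.
\end{itemize}
\end{prop}

\begin{proof}
There are connected bipartite trivalent graphs $\cG$ with arbitrarily many vertices such that
\begin{equation}\label{expander}
\sum_{\text{edges }xy}|f(x)-f(y)|^2\ge(3-2\sqrt2)\sum_x|f(x)|^2\qquad\text{whenever }\sum_xf(x)=0 ;
\end{equation}
see \cite{MSS}. Fix one whose number of vertices $|\cG|$ satisfies $2/(|\cG|-1)\le\epsilon^2$. By K\"onig's theorem its edges can be coloured with the cube roots of unity so that each vertex sees all three. Choose the cyclic orders so that this colouring $\omega$ is an $\alpha$-eigenvector of both rotations.

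We modify $\cG$ in three steps. The use of a prime cycle to obtain $(b)$ follows the method of coset diagrams of Higman and Conder \cite{Co}.

First, choose a vertex $x_0$ whose removal does not disconnect $\cG$, and split it into three leaves.

Second, at one, two or three of these leaves attach a \emph{square}. This means that the leaf becomes a vertex of a new $4$-cycle, and that each of the other three vertices of the cycle receives a pendant edge. We take the cyclic orders from a planar drawing in which one pendant edge points into the square and the other three edges point outwards. The inside of the square is a face with six sides. By \eqref{count}, each square increases $g$ by $11$.

Third, we add \emph{forks}. A fork consists of two new pendant edges attached at a leaf. It increases $d$ and $\ell$ by $1$, $m$ by $2$ and $g$ by $3$, and it adds four sides to the face of that leaf. Fix one of the squares. Attach a chain of $i_1$ forks at its inner leaf and a chain of $i_2$ forks at one of its outer leaves. In each chain, a fork is attached at one leaf of the preceding fork.

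Every large $g$ is reached for a suitable number of squares and a suitable value of $i_1+i_2$, and then $(a)$ holds.

Let $m_0$ be the number of edges before the third step. It is bounded independently of $g$. With $i_1+i_2$ fixed, the inner face gives a cycle of $P_1P_2$ whose length $3+2i_1$ can be any odd number from $3$ to $m-m_0+3$. For large $g$ we can take it to be a prime $p$ with $m/2<p\le m-3$. All other cycles are shorter than $p$, so a power of $P_1P_2$ is a $p$-cycle. A transitive group containing such a cycle is primitive, and $(b)$ follows from Jordan's theorem \cite[Theorem 13.9]{Wi}.

It remains to prove $(c)$. An element of $E$ has the form $v=(v_1,\beta^{-1}v_2)$ with $P_iv_i=\alpha v_i$. Since $\alpha\beta^2=-1$,
\[
|Bv-\beta v|^2=2|v_1-v_2|^2 .
\]
For each trivalent vertex $x$ choose an $\alpha$-eigenvector $\omega_x$ of the rotation at $x$, with values of modulus one on its three edges. Call $x$ \emph{old} if it is a vertex of $\cG$ other than $x_0$, and \emph{new} otherwise. At the old vertices take $\omega_x$ to be the restriction of $\omega$. Then $v$ corresponds to a function $f$ on the trivalent vertices, which we extend by zero to the leaves, and
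\[
|v|^2=3\sum_x|f(x)|^2,\qquad|v_1-v_2|^2=\cE(f):=\sum_{e=xy}|\omega_x(e)f(x)-\omega_y(e)f(y)|^2 .
\]
The indicator function of the old vertices has $\cE(f)=3$. Hence $\mu_1^2\le2/(|\cG|-1)\le\epsilon^2$.

For any $f$, the term of $\cE(f)$ belonging to the edge $xy$ is at least $(|f(x)|-|f(y)|)^2$. Every new vertex is within distance $3$ of a leaf, and degrees are at most $3$. So $\sum_{x\text{ new}}|f(x)|^2\le C\cE(f)$ with an absolute constant $C$.

Let $\tilde f$ be the function on $\cG$ equal to $f$ at the old vertices and to $0$ at $x_0$. The left side of \eqref{expander} for $\tilde f$ is at most $C\cE(f)$. Indeed, the edges away from $x_0$ contribute the same terms as in $\cE(f)$, and the three edges at $x_0$ are controlled by the previous estimate. On the hyperplane $\sum\tilde f=0$ we conclude that $\sum|f(x)|^2\le C\cE(f)$. So $\mu_2$ has an absolute positive lower bound.
\end{proof}

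\subsection{The abelian scheme and its sections}

Let $\bU$ be attached to a dessin. Consider the double cover $p(t)=1-t^2$ of the $x$-line. The fundamental group of $\bC\setminus\{0,\pm1\}$ is freely generated by loops around $1,0,-1$ which act on $U$ by $A,B^2,BAB^{-1}$. Let $t\colon\Sigma\to\bP^1$ be the connected cover of degree $m$ in which these loops act by $P_1$, $P_1^{-1}$, $P_1^{-1}P_2P_1$. Away from the branch points we have $t_*\bR=\bR\oplus\bW$, where $\bW$ has fibre $W$. By \eqref{matrices},
\[
\bU\cong p_*(\bW\otimes\sqrt t).
\]
The curve $\Sigma$ has $d+\ell$ points over $t=\pm1$, and all its ramification indices over $t=0$ are odd.

For $\lambda\in X$ consider the equation
\begin{equation}\label{curve}
y^2=t\,(1-\lambda-t^2).
\end{equation}
It defines a double cover $C_\lambda$ of the $t$-line, which is an elliptic curve, and a connected double cover $Y_\lambda$ of $\Sigma$. Their smooth projective models form smooth families over $X$. The direct image of the constant sheaf of $Y_\lambda$ on the $t$-line is generically $(\bR\oplus\bW)\otimes(\bR\oplus\sqrt{t(x-\lambda)})$. Therefore
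\[
H^1(Y_\lambda,\bR)=H^1(\Sigma,\bR)\oplus H^1(C_\lambda,\bR)\oplus\bV(\bU)_\lambda .
\]
Let $\cA_\lambda$ be the identity component of the kernel of the norm map
\[
\Jac(Y_\lambda)\longrightarrow\Jac(\Sigma)\times\Jac(C_\lambda).
\]
These abelian varieties form a polarized abelian scheme over $X$ with variation $\bV(\bU)$. After pullback by $\lambda=u^6$ the local monodromy is trivial. So the pullback has good reduction everywhere, and it extends to a polarized abelian scheme $\cA\to S$.

\begin{prop}\label{prop:sections}
The group $\cA(S)$ has rank at least $d+\ell-2$.
\end{prop}

\begin{proof}
Put $q=u^3$, so that $\lambda=q^2$, and let $Y$ be the generic curve over $\bC(q)$. Over a point $z\in\Sigma$ with $t(z)=1$ there are two rational points $z^\pm$ of $Y$, given by $y=\pm iq$. Over a point with $t(z)=-1$ there are two rational points $z^\pm$, given by $y=\pm q$. Consider the divisors
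\[
\mathfrak d=\sum_zm_z(z^+-z^-),\qquad\sum_{t(z)=1}m_z=\sum_{t(z)=-1}m_z=0 .
\]
They form a lattice of rank $d+\ell-2$, and their direct images on $\Sigma$ and on $C_\lambda$ vanish. So a sublattice of finite index maps to $\cA(\bC(S))=\cA(S)$. It suffices to show that a non-zero $\mathfrak d$ is not principal. This does not depend on the field of definition, so we may work over $\bC(q)$.

Suppose that $\mathfrak d=\operatorname{div}(f)$, and put $L=\bC(\Sigma)$. The function field of $Y$ is $L(q,y)$. By \eqref{curve} it is also the function field of a smooth conic over $L$, which is a double cover of the $q$-line. A place of this conic which is trivial on $\bC(q)$ is a point of $Y$ over the generic point of $\Sigma$. It is therefore neither a zero nor a pole of $f$.

Every other place of the conic lies over $q=c$ for some $c\in\bP^1(\bC)$. All these points are inert. Indeed, the elements $t(1-c^2-t^2)$ for $c\in\bC$, and the element $-t$ for $c=\infty$, have odd order at the points of $\Sigma$ over $t=0$, so they are not squares in $L$.

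It follows that, on the conic, $f$ has the same divisor as an element of $\bC(q)$. Hence $f\in L^\times\cdot\bC(q)^\times$, and $f$ is invariant under $y\mapsto-y$. This involution sends $\mathfrak d$ to $-\mathfrak d$, so $\mathfrak d=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\delta=\min(1/100,\varepsilon/7)$ and let $D$ be the diameter of $S$. Let $c,C$ be the constants of Proposition \ref{prop:gap} and $c_0$ that of Proposition \ref{prop:dessin}. Choose $\epsilon>0$ with
\[
C\epsilon\le\delta^2e^{-20D}(cc_0^2)^4 .
\]
For large $g$ take the dessin given by Proposition \ref{prop:dessin}, and let $\cA\to S$ be the associated abelian scheme. It has relative dimension $g$ by \eqref{count}.

By Proposition \ref{prop:gap}, the hypothesis of Theorem \ref{crit} holds at $s_0$ with $k=2$. The polarization identifies the rational monodromy representations on homology and cohomology, so this proves $(i)$ and $(iv)$.

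In particular the monodromy is infinite. The local system $\bU_\bC$ is irreducible by Lemma \ref{lem:irr}. For large $g$, the numerical hypotheses of Proposition \ref{prop:dense} follow from \eqref{count} and Proposition \ref{prop:dessin}$(a)$. The group $\Mon(\cA)$ has finite index in the monodromy group over $X$, and $\Sp_{2g}$ is connected, so we obtain $(ii)$.

Finally $(d+\ell-2)/g$ tends to $2/3$, so $(iii)$ follows from Proposition \ref{prop:sections}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
After a finite \'etale base change, the kernel of the polarization of $\cA$ is constant. Dividing by a maximal isotropic subgroup gives a principal polarization, and a further finite \'etale base change gives a level structure. Properties $(i)$--$(iv)$ are preserved by these operations.

An endomorphism of the geometric generic fibre commutes with a subgroup of finite index of the monodromy group, so it is an integer by $(ii)$. The geometric generic fibre is thus simple. The monodromy is infinite, so there is no fixed part and the modular map is not constant. This map is then finite, since the base is a projective curve. There are non-torsion sections by $(iii)$. By $(i)$ we have $\ker\rho=1$, so $\Mrel=0$ for every $\sigma$.
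\end{proof}

\section{Some applications}

In this section $\cA\to S'$ is one of the principally polarized schemes constructed in the proof of Corollary \ref{cor}, with $\varepsilon<1$.

\begin{thm}\label{thin}
For every sufficiently large $g$, the group $\Sp_{2g}(\bZ)$ has a Zariski dense subgroup of infinite index which is the monodromy group of a principally polarized abelian scheme over a smooth projective curve, and which is isomorphic to the fundamental group of that curve.
\end{thm}

\begin{proof}
The group $\Mon(\cA)$ is Zariski dense and isomorphic to $\pi_1(S')$, so it does not contain $\bZ^2$. For $g\ge2$, every subgroup of finite index of $\Sp_{2g}(\bZ)$ contains $\bZ^2$.
\end{proof}

Write the fibre over a point $z$ of the universal cover $\bD$ as $\bC^g/(\tau(z)\bZ^g+\bZ^g)$. A logarithm of a section $\sigma$ is then a holomorphic map $\log_\sigma\colon\bD\to\bC^g$.

\begin{thm}\label{log}
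For every section $\sigma$ of $\cA\to S'$ there is a holomorphic map $\Psi\colon\bH_g\to\bC^g$ such that $\log_\sigma=\Psi\circ\tau$. If $\sigma$ is not torsion, the $g$ coordinates of $\log_\sigma$ are nevertheless algebraically independent over the field generated by $\bC(S')$ and the periods.
\end{thm}

\begin{proof}
By Theorem \ref{main}$(iv)$, the map $\tau$ is a proper injective holomorphic immersion. The domain $\bH_g$ is Stein, so every holomorphic function on the closed submanifold $\tau(\bD)$ extends to $\bH_g$. The second assertion is \cite[Theorem 3]{An92}. It applies because the geometric generic fibre is simple and there is no fixed part.
\end{proof}

\begin{rem}
M\"oller and Viehweg \cite{MV} showed that if the period map of an algebraic curve is an isometry for the Kobayashi metric, then the variation has a direct summand with maximal Higgs field. For $g\ge2$ such a curve cannot have Zariski dense monodromy. By Theorem \ref{main}$(ii)$ and $(iv)$, this conclusion has no approximate version which is uniform in $g$, even over a fixed base curve.
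\end{rem}

\end{document}
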